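\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\vone}{\boldsymbol{1}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vZ}{\boldsymbol{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of non-polarization]{Networks of reinforced stochastic processes:\\ a short proof of non-polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aletti, Crimaldi and Ghiglietti gave a condition on the reinforcement sequence under which a $[0,1]$-valued martingale, and hence a synchronized network of reinforced stochastic processes, almost surely does not converge to $0$ or $1$. We prove their theorem, in its full generality, by means of a single exponential supermartingale. No estimate on the growth of the trajectories is needed. The same computation gives an explicit bound on the probability of polarization, valid for every reinforcement sequence, and a weaker sufficient condition.

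\medskip
\noindent{\em Key-words:} reinforced stochastic processes, urn models, martingales, polarization, touching the barriers, Laplace transform.
\end{abstract}

\maketitle

\section{Introduction: setting and scope}\label{sec:intro}

When the agents of a network reach a consensus through reinforcement, it is natural to ask whether this consensus can be an extreme one. We study the question in the model of \cite{ACG-pol,ACG-complete}. The set of agents is $V=\{1,\dots,N\}$, and the influence of agent $h$ on agent $l$ is the entry $w_{h,l}\geq0$ of an irreducible matrix $W$ with $W^\top\vone=\vone$. At time-step $n$ the agents have {\em inclinations} $\vZ_n\in[0,1]^N$. They then choose {\em actions} $\vX_{n+1}\in\{0,1\}^N$, whose components are conditionally independent given $\cF_n=\sigma(\vZ_0,\vX_1,\dots,\vX_n)$, and
\begin{equation}\label{eq:network}
E[\vX_{n+1}|\cF_n]=W^\top\vZ_n,\qquad
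\vZ_{n+1}=(1-r_n)\vZ_n+r_n\vX_{n+1},
\end{equation}
where the numbers $r_n\in[0,1)$ are deterministic. Throughout the paper we write
\[
\Gamma_n=\sum_{k=0}^{n}r_k,\qquad
\pi_n=\prod_{k=0}^{n-1}(1-r_k),\qquad
\rho_n=\sum_{k\geq n}r_k^2,
\]
with $\Gamma_{-1}=0$ and $\pi_0=1$.

Under conditions recalled in Section~\ref{sec:network}, all the inclinations have the same almost sure limit $Z_\infty$, and one speaks of {\em asymptotic polarization} when $Z_\infty\in\{0,1\}$. The main theorem of \cite{ACG-pol} (Theorem~2.2 there, with its network form, Theorem~3.1) says that, apart from trivial initial conditions, polarization has probability zero whenever
\begin{equation}\label{eq:cond}
r_n=O\big(\Gamma_n\,e^{-\Gamma_n}\big).
\end{equation}
It holds for a general class of bounded martingales, which contains the time-dependent P\'olya urn of \cite{Pem}. Our scope is to give a simpler proof of it.

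Condition \eqref{eq:cond} goes back to the work of Lamberton, Pag\`es and Tarr\`es on the two-armed bandit algorithm \cite{LPT}, and the proof in \cite{ACG-pol} extends that of \cite[Lemma~1]{LPT}. The martingale is first represented as an urn. A conditional Borel--Cantelli lemma shows that the amount of each color diverges. A deviation inequality (Freedman's, in \cite{ACG-pol}) then shows that this amount exceeds any multiple of the logarithm of the urn size infinitely often. Finally, a second moment estimate and L\'evy's zero-one law exclude the limits $0$ and $1$. For the time-dependent urn, Sidorova \cite[Proposition~2.3]{Sid} performs this last stage by iterating the Laplace transform backward in time. She also needs a separate argument on the trajectories, to show that the proportion of each color, divided by $\rho_n$, is unbounded.

We take the backward iteration from \cite{Sid}. Our estimate of the reciprocals of the iterates is of the kind used for branching processes in a varying environment \cite{Agr,Ker}. What we add is that the iteration, kept in a form that remains accurate for large values of the parameter, can be run down to time zero, where it is bounded below by a telescoping sum. This gives the whole theorem, and the study of the trajectories disappears. From probability theory we use only the convergence of bounded martingales and the basic properties of conditional expectation.

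The paper is organized as follows. Section~\ref{sec:mart} states and proves the theorem for martingales. Section~\ref{sec:network} transfers it to networks. For completeness, it also proves the two other polarization theorems for networks in \cite{ACG-pol}, so that all of Table~\ref{tab} is established here. The appendix contains one elementary estimate on $(r_n)_n$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c}
\hline
Range of the parameters & Probability of polarization\\
\hline
$\gamma=1$ and $c\leq1$ & $0$\\
$\gamma=1$ and $c>1$, or $1/2<\gamma<1$ & in $(0,1)$\\
$0<\gamma\leq1/2$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{The regimes found in \cite{ACG-pol}, given $\vZ_0\notin\{\vzero,\vone\}$, when $n^\gamma r_n\to c>0$ and $\sum_{n\geq1}(r_n-cn^{-\gamma})$ converges.}
\label{tab}
\end{table}

\section{Avoiding the barriers in the limit for a class of martingales}\label{sec:mart}

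Let $(M_n)_{n\geq0}$ be a $[0,1]$-valued martingale for a filtration $(\cG_n)_n$ such that
\begin{equation}\label{eq:mart}
M_{n+1}=(1-r_n)M_n+r_nY_{n+1},\qquad
Y_{n+1}\in[0,1],\qquad E[Y_{n+1}|\cG_n]=M_n,
\end{equation}
and let $M_\infty$ be its almost sure limit. Nothing else is assumed on the law of $Y_{n+1}$. Define
\[
S=\sum_{n\geq0}\frac{\pi_n\,r_n}{r_n+\rho_{n+1}}\in[0,+\infty],
\]
where a term is zero if $r_n=0$ or $\rho_{n+1}=+\infty$. Part b) below is \cite[Theorem~2.2]{ACG-pol}.

\begin{theorem}\label{th:main}
Suppose that $P(0<M_0<1)>0$.
\begin{itemize}
\item[a)] For every sequence $(r_n)_n$, almost surely on $\{0<M_0<1\}$,
\[
P(M_\infty=0|\cG_0)\leq e^{-SM_0}
\quad\mbox{and}\quad
P(M_\infty=1|\cG_0)\leq e^{-S(1-M_0)}.
\]
\item[b)] If \eqref{eq:cond} holds, then
\[
P(M_\infty=0\,|\,0<M_0<1)=P(M_\infty=1\,|\,0<M_0<1)=0.
\]
\end{itemize}
\end{theorem}

Condition \eqref{eq:cond} enters only through the following comparison of series with integrals, which is checked in Appendix~\ref{app}.

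\begin{lemma}\label{lem}
If \eqref{eq:cond} holds and $\sum_nr_n=+\infty$, then $S=+\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $(1-M_n)_n$ also satisfies \eqref{eq:mart}, it suffices to treat the barrier $0$. Fix $\varepsilon>0$ and an integer $K\geq1$, and define positive numbers $\theta_K,\dots,\theta_0$ by
\begin{equation}\label{eq:theta}
\theta_K=\frac1\varepsilon,\qquad
\theta_n=(1-r_n)\theta_{n+1}+\frac{r_n\theta_{n+1}}{1+r_n\theta_{n+1}}.
\end{equation}

\noindent{\em First step ($(e^{-\theta_nM_n})_{n\leq K}$ is a supermartingale):}\\
For $x\geq0$ and $y\in[0,1]$ we have $e^{-xy}\leq\frac1{1+xy}\leq1-\frac{x}{1+x}\,y$. Taking $x=r_n\theta_{n+1}$ and $y=Y_{n+1}$, and then using $1-u\leq e^{-u}$, we get
\[
E[e^{-\theta_{n+1}M_{n+1}}|\cG_n]
\leq e^{-(1-r_n)\theta_{n+1}M_n}\Big(1-\frac{x}{1+x}M_n\Big)
\leq e^{-\theta_nM_n}.
\]
Hence $E[e^{-M_K/\varepsilon}|\cG_0]\leq e^{-\theta_0M_0}$.

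\medskip
\noindent{\em Second step (lower bound for $\theta_0$):}\\
By \eqref{eq:theta} and $r_n\geq r_n^2$,
\[
\frac{\theta_n}{\theta_{n+1}}
=1-\frac{r_n^2\theta_{n+1}}{1+r_n\theta_{n+1}}
\geq\frac{1}{1+r_n^2\theta_{n+1}},
\qquad\mbox{that is,}\qquad
\frac1{\theta_n}\leq\frac1{\theta_{n+1}}+r_n^2.
\]
Thus $1/\theta_n\leq\varepsilon+\rho_n$ for all $n\leq K$. Multiplying \eqref{eq:theta} by $\pi_n$, we obtain
\[
\pi_n\theta_n-\pi_{n+1}\theta_{n+1}
=\frac{\pi_nr_n}{r_n+1/\theta_{n+1}}
\geq\frac{\pi_nr_n}{r_n+\rho_{n+1}+\varepsilon}.
\]
Summing over $n<K$ gives $\theta_0\geq\sum_{n<K}\pi_nr_n/(r_n+\rho_{n+1}+\varepsilon)$.

\medskip
\noindent{\em Third step (conclusion):}\\
Combine the two steps and let $K\to+\infty$. By bounded convergence, almost surely on $\{M_0>0\}$,
\[
P(M_\infty=0|\cG_0)\leq E[e^{-M_\infty/\varepsilon}|\cG_0]
\leq\exp\Big(-M_0\sum_{n\geq0}\frac{\pi_nr_n}{r_n+\rho_{n+1}+\varepsilon}\Big).
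\]
As $\varepsilon\downarrow0$ the series increases to $S$, which proves a). If $\sum_nr_n=+\infty$, then b) follows from a) and Lemma~\ref{lem}. If $\sum_nr_n<+\infty$, then $\inf_n\pi_n>0$, and b) follows from $M_n\geq\pi_nM_0$.
\end{proof}

\begin{remark}\label{rem:weaker}
When $\sum_nr_n=+\infty$, the condition $S=+\infty$ is strictly weaker than \eqref{eq:cond}. Indeed, if $r_n\asymp1/n$ (the ratio of the two sides is eventually bounded away from $0$ and $+\infty$), then $\rho_{n+1}=O(r_n)$, and so
\begin{equation}\label{eq:regular}
S=+\infty\quad\Longleftrightarrow\quad\sum_n\pi_n=+\infty.
\end{equation}
Now take $r_n=\frac1n+\frac1{n\ln n}+\frac1{n\ln n\ln\ln n}$ for large $n$. Then $\pi_n\asymp e^{-\Gamma_n}\asymp(n\ln n\ln\ln n)^{-1}$, so $S=+\infty$. However, $r_ne^{\Gamma_n}/\Gamma_n\asymp\ln\ln n$, so \eqref{eq:cond} fails.

For the time-dependent urn, \cite[Theorem~1.2]{Sid} excludes the limits $0$ and $1$ assuming $r_n\asymp1/n$, $\sum_n\pi_n=+\infty$ and a further regularity condition on the numbers of added balls. By \eqref{eq:regular}, this further condition can be dropped.
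\end{remark}

\section{Asymptotic polarization for a network of reinforced stochastic processes}\label{sec:network}

We return to the model \eqref{eq:network}. Let $T_0=\{\vZ_0=\vzero\}\cup\{\vZ_0=\vone\}$ and suppose that $P(T_0)<1$. We work under the same hypothesis as \cite{ACG-pol}.

\begin{assumption}\label{ass}
Either $\sum_nr_n(1-r_n)=+\infty$, or $W$ is aperiodic and $\sum_nr_n=+\infty$.
\end{assumption}

By \cite[Corollary~2.5]{ACG-complete}, Assumption~\ref{ass} implies that $\vZ_n\to Z_\infty\vone$ almost surely for some random variable $Z_\infty$. This fact serves to define the polarization event $T_\infty=\{Z_\infty\in\{0,1\}\}$.

By the Perron--Frobenius theorem, there is a vector $\vv$ with strictly positive entries such that $W\vv=\vv$ and $\vv^\top\vone=1$. Then $M_n=\vv^\top\vZ_n$ and $Y_{n+1}=\vv^\top\vX_{n+1}$ satisfy \eqref{eq:mart} with $\cG_n=\cF_n$. Moreover, $M_\infty=Z_\infty$ and $\{0<M_0<1\}=T_0^c$. The next result contains \cite[Theorem~3.1]{ACG-pol}.

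\begin{theorem}[Polarization has probability zero]\label{th:zero}
Under Assumption~\ref{ass}, if $S=+\infty$, then $P(T_\infty|T_0^c)=0$. This is the case under \eqref{eq:cond}, or under the equivalent condition $r_n=O(\Gamma_n\pi_{n+1})$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:main} and Lemma~\ref{lem} to $M_n=\vv^\top\vZ_n$. The equivalence of the two conditions follows from $\pi_{n+1}\leq e^{-\Gamma_n}$ in one direction and from \eqref{eq:pi} in the other.
\end{proof}

The two remaining statements are Theorems~3.2 and~3.3 of \cite{ACG-pol}. Their proofs rest on the standard fixation and variance arguments, also found in \cite{ACG-pol,LPT}, and we claim no novelty for them.

\begin{theorem}[Polarization has positive probability]\label{th:pos}
Under Assumption~\ref{ass}, let $\sum_n\pi_n<+\infty$ and $z\in\{0,1\}$. Given $T_0^c$, with positive probability $\vX_n=z\vone$ for all large $n$. In particular, $P(Z_\infty=z|T_0^c)>0$.
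\end{theorem}

\begin{proof}
By symmetry, take $z=0$. The sets $D_n=\{l:Z_{n,l}<1\}$ are non-decreasing in $n$ and non-empty on $T_0^c$. If $\emptyset\neq D_n\neq V$, irreducibility gives $h\in D_n$ and $l\notin D_n$ with $w_{h,l}>0$. Then $X_{n+1,l}=0$ has positive conditional probability, and it puts $l$ in $D_{n+1}$ when $r_n>0$. Since $r_n>0$ infinitely often, there is $m$ such that $T_0^c\cap\{D_m=V\}$ has positive probability.

On this event $a=\max_lZ_{m,l}<1$. As long as $\vX_{m+1}=\dots=\vX_n=\vzero$, all the inclinations at time-step $n$ are at most $a\pi_n/\pi_m$. Hence
\[
P(\vX_n=\vzero\ \mbox{for all } n>m\,|\,\cF_m)\geq\prod_{n\geq m}(1-a\pi_n/\pi_m)^N>0.
\]
Finally, such a fixation forces $Z_\infty=0$, because $\pi_n\to0$.
\end{proof}

\begin{theorem}[Almost sure polarization]\label{th:one}
Under Assumption~\ref{ass}, we have $P(T_\infty)=1$ if and only if $\sum_nr_n^2=+\infty$. In that case $P(Z_\infty=1)=\vv^\top E[\vZ_0]$.
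\end{theorem}

\begin{proof}
Set $x_n=E[M_n(1-M_n)]$ and $\sigma_n^2=E[(Y_{n+1}-M_n)^2]$. Then $x_0>0$, $x_{n+1}=x_n-r_n^2\sigma_n^2$, and $x_n\to x_\infty=E[Z_\infty(1-Z_\infty)]$. Also, $P(T_\infty)=1$ if and only if $x_\infty=0$.

Since $Y_{n+1}^2\leq Y_{n+1}$, we have $\sigma_n^2\leq x_n$. Thus $x_\infty\geq x_0\prod_n(1-r_n^2)$, which is positive if $\sum_nr_n^2<+\infty$. On the other hand, conditional independence gives
\[
\sigma_n^2=\sum_lv_l^2\,E\big[(W^\top\vZ_n)_l\,\big(1-(W^\top\vZ_n)_l\big)\big]\longrightarrow\|\vv\|^2x_\infty.
\]
As $\sum_nr_n^2\sigma_n^2\leq x_0$, the divergence of $\sum_nr_n^2$ forces $x_\infty=0$. Then $P(Z_\infty=1)=E[M_\infty]=E[M_0]$.
\end{proof}

Table~\ref{tab} follows from these three theorems. For $\gamma=1$ we have $\Gamma_n=c\ln n+O(1)$, so \eqref{eq:cond} holds when $c\leq1$. In all the other cases $\pi_{n+1}\leq e^{-\Gamma_n}$ is summable. Lastly, $\sum_nr_n^2=+\infty$ exactly when $\gamma\leq1/2$.

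\begin{remark}
For any sequence with $r_n\asymp1/n$, Theorems~\ref{th:zero} and~\ref{th:pos} together with \eqref{eq:regular} give an exact criterion: $P(T_\infty|T_0^c)=0$ if and only if $\sum_n\pi_n=+\infty$.
\end{remark}

\appendix

\section{An auxiliary estimate}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem}]
Choose $C>0$ such that $r_k\leq C\Gamma_ke^{-\Gamma_k}$ for all $k$. This is possible because $\Gamma_k=0$ implies $r_k=0$. The interval $[\Gamma_{k-1},\Gamma_k]$ has length $r_k<1$, and each of its points $x$ satisfies $x\leq\Gamma_k\leq1+x$. Hence $r_k\leq C(1+x)e^{-x}$ on this interval, and
\[
r_n+\rho_{n+1}\leq C\Gamma_ne^{-\Gamma_n}+C\int_{\Gamma_n}^{+\infty}(1+x)e^{-x}\,dx
=2C(1+\Gamma_n)e^{-\Gamma_n}.
\]
In particular $\sum_kr_k^2<+\infty$, so that $b=\prod_k(1-r_k^2)>0$. Since $(1-r)e^{r}\geq1-r^2$ for $r\in[0,1)$,
\begin{equation}\label{eq:pi}
\pi_n\geq\pi_{n+1}\geq b\,e^{-\Gamma_n}.
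\end{equation}
Using the same intervals, which cover $[0,+\infty)$, we conclude that
\[
S\geq\frac{b}{2C}\sum_{n\geq0}\frac{r_n}{1+\Gamma_n}
\geq\frac{b}{2C}\int_0^{+\infty}\frac{dx}{2+x}=+\infty.\qedhere
\]
\end{proof}

\end{document}
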